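\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[The Diederich--Fornaess index and harmonic measures]
{A global expression of the Diederich--Fornaess index and the Frostman exponent of harmonic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\CP{\mathbb{CP}}
\def\Cont{\mathcal{C}}
\def\bd{\partial}
\def\dbar{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\ddb}{i\partial_b\overline{\partial}_b}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We determine the Diederich--Fornaess index of a domain whose boundary is Levi-flat with positive normal bundle. It equals $\alpha/(1+\alpha)$, where $\alpha$ is the least positive weight of a harmonic current on the boundary. In dimension two, $\alpha$ is a limit of Frostman exponents, and it is the Frostman exponent of the harmonic measure when the Levi foliation is minimal or the domain is a flat disc bundle. For disc bundles with discrete faithful holonomy the index is $1/(1+L)$, where $L$ is Thurston's best Lipschitz constant. The maximal value $1/2$ is also taken by a topologically trivial disc bundle.
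\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact domain in a complex manifold $X$ of dimension $n\ge2$. Its boundary $M$ is called Levi-flat when it is foliated by complex hypersurfaces. The Diederich--Fornaess index $\eta(\Omega)$ is the supremum of those $\eta\in(0,1)$ for which $-\delta^\eta$ is strictly plurisubharmonic near $M$ for some boundary distance function $\delta$. Since the work of Brunella \cite{Br}, the convexity of $\Omega$ has been understood through the leafwise positivity of the normal bundle $N^{1,0}$ of $M$.

Adachi \cite[Theorem 1.1]{A1} made this relation quantitative for each single $\delta$. When the metric $h_\delta$ induced on $N^{1,0}$ has positive curvature, his formula says that the exponent of $\delta$ is the supremum of those $\eta$ for which $h_\delta^{\eta/(1-\eta)}$ is strictly plurisuperharmonic along the leaves. Boundary formulas of this type for general pseudoconvex domains were then found by Liu \cite{Li}, Yum \cite{Y}, Adachi and Yum \cite{AY}, Dall'Ara and Mongodi \cite{DM}, and Harrington \cite{H}. They leave an optimization over all metrics to be carried out, as Liu did for the worm domains. For Levi-flat boundaries, Adachi and Brinkschulte \cite{AB} and Fu and Shaw \cite{FS} proved $\eta(\Omega)\le 1/n$, and the Fuchsian disc bundle of \cite{A1} has index $1/2$. As far as we know, no index strictly between $0$ and $1/2$ has been computed for a domain with Levi-flat boundary in a surface.

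The aim of this paper is to solve the optimization problem in terms of the dynamics of the Levi foliation. The first answer holds in every dimension. A harmonic current of weight $s$ is a non-zero positive $\bd\dbar$-closed current of bidimension $(1,1)$, directed by the foliation, with values in the $s$-th power of the leafwise flat normal bundle (Definition \ref{current}).

\begin{Thm}\label{weight}
Let $\Omega\Subset X$ be a domain with $\Cont^3$-smooth Levi-flat boundary $M$ whose normal bundle is positive along the leaves. Then there is a least $\alpha>0$ such that $M$ carries a harmonic current of weight $\alpha$, and
\[
\eta(\Omega)=\frac{\alpha}{1+\alpha}.
\]
\end{Thm}

Our main result is that $\alpha$ is a dimension when $n=2$. For a non-zero finite positive measure $\mu$ on the $3$-manifold $M$, define the \emph{transverse Frostman exponent}
\[
d(\mu):=\sup\Big\{s \ \Big|\ \sup_{p\in M,\ 0<r<1} \frac{\mu(B(p,r))}{r^{2+s}}<\infty\Big\}\le 1 ,
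\]
where the balls refer to any Riemannian metric. Let $\Delta$ be the leafwise Laplacian and $m$ a volume form on $M$. For $\lambda\ge0$, we write $\mu_\lambda$ for any non-zero finite positive measure such that
\begin{equation}\label{resolvent}
\int_M(\lambda f-\Delta f)\,d\mu_\lambda=\lambda\int_M f\,dm\qquad (f\in\Cont^2(M)).
\end{equation}
The measures $\mu_0$ are the harmonic measures of Garnett \cite{G}. For $\lambda>0$ one may think of $\mu_\lambda$ as $m$ diffused along the leaves for an exponential time of mean $1/\lambda$.

\begin{Thm}\label{frostman}
In Theorem \ref{weight}, suppose $\dim_\C X=2$.
\begin{enumerate}
\item There is a constant $C$ such that $\alpha\le d(\mu_\lambda)\le\alpha+C\lambda$ for all $\lambda>0$. In particular $\alpha=\lim_{\lambda\searrow0}d(\mu_\lambda)$.
\item Every harmonic measure $\mu$ satisfies $d(\mu)\ge\alpha$. If all leaves of $M$ are dense, or if $\Omega$ is a flat disc bundle over a compact Riemann surface, then equality holds, that is,
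\[
\eta(\Omega)=\frac{d(\mu)}{1+d(\mu)}.
\]
\end{enumerate}
\end{Thm}

A link between $\eta/(1-\eta)$ and harmonic measures was first observed in \cite[Proposition 1.3]{A1}, assuming a boundary distance function of constant local exponent and a condition on transverse Hausdorff measure. Neither is needed here.

For a compact Riemann surface $\Sigma=\D/\Gamma$ and a representation $\rho:\Gamma\to\Aut(\D)$, let $\Omega_\rho=(\D\times\D)/\Gamma\subset(\D\times\CP^1)/\Gamma$ be the flat disc bundle.

\begin{Cor}\label{thurston}
Suppose that $\rho$ is discrete and faithful. Let $L\ge 1$ be the infimum of the Lipschitz constants, for the hyperbolic metrics, of the homeomorphisms $\D/\Gamma\to\D/\rho(\Gamma)$ inducing $\rho$. Then
\[
\eta(\Omega_\rho)=\frac1{1+L}.
\]
Hence every number in $(0,1/2]$ is the index of such a bundle over $\Sigma$, and the index is $1/2$ if and only if $\rho$ is induced by an isometry.
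\end{Cor}

One can also reach the index $1/2$ by pulling back the Poisson kernel under a non-constant $\rho$-equivariant holomorphic or antiholomorphic map $\D\to\D$. Such a map forces the Euler number of $\rho$ to be non-zero. Corollary \ref{thurston} might suggest that all extremal disc bundles arise in this way, but this is false.

\begin{Thm}\label{trivial}
There are $\Sigma$ and a non-elementary representation $\rho$ of Euler number zero such that $\eta(\Omega_\rho)=1/2$.
\end{Thm}

Several of our tools have models elsewhere. The duality behind Theorem \ref{weight} follows Sullivan \cite{S}. The number $\alpha$ is the positive zero of a convex function that plays the role of a moment Lyapunov function, and the use of such a zero to study the motion of two nearby points goes back to Baxendale and Stroock \cite{BS}. For random products in $\mathrm{SL}(2,\R)$, Rush \cite{Ru} has given a formula for the Frostman dimension of the Furstenberg measure; Theorem \ref{frostman} is a counterpart for foliations. Our key step, Proposition \ref{key}, builds a nearly optimal metric directly from the measure by minimizing over scales, in the spirit of Kiselman's minimum principle \cite{K}. Theorem \ref{trivial} adapts Bourgain's construction \cite{Bo} of absolutely continuous stationary measures.

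In \S\ref{Sprelim} we introduce densities of weight $s$ and the convex function just mentioned. Theorem \ref{weight} is proved in \S\ref{Sweight}, and Theorem \ref{frostman} in \S\ref{Sfrostman}. In \S\ref{Sbundle} we prove Corollary \ref{thurston} and Theorem \ref{trivial}. We end with an abstract Levi-flat manifold for which $d(\mu)>\alpha$. We do not know whether this strict inequality can occur on the boundary of a domain.

\section{Preliminaries}\label{Sprelim}

\subsection{The index and the normal bundle}
Throughout \S\S\ref{Sprelim}--\ref{Sfrostman}, $\Omega$ and $M$ are as in Theorem \ref{weight}. We use the conventions of \cite{A1}. A \emph{boundary distance function} is a function $\delta\in\Cont^2(\ol\Omega)$ with $\Omega=\{\delta>0\}$ and $d\delta\ne0$ on $M$. In the definition of $\eta(\Omega)$, strict plurisubharmonicity is required outside a compact subset of $\Omega$.

By Barrett and Fornaess \cite{BF}, the Levi foliation is $\Cont^3$-smooth. We use $\Cont^3$ foliated charts $(z,t)\in\C^{n-1}\times\R$, holomorphic along the leaves, such that $J\bd_t$ points into $\Omega$. The leafwise operators are denoted by $\bd_b$ and $\dbar_b$. We fix a smooth hermitian metric on $X$ and call $\omega$ its restriction to the leaves.

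For $s\in\R$, an \emph{$s$-density} is an object $u(z,t)|dt|^s$ on $M$ with real coefficient $u$. We identify it with $u$. Its transition factors are positive and constant on plaques. Hence $\ddb u$ is a well-defined leafwise $(1,1)$-form with coefficients in $s$-densities.

A metric $h$ of $N^{1,0}$, measuring the norm and not its square, is a positive $1$-density. A boundary distance function induces the metric $h_\delta=(J\bd_t)\delta$. Put $\Theta_h=-\bd_b\dbar_b\log h$ and $A_h=\bd_b\log h\wedge\dbar_b\log h$. Then
\begin{equation}\label{power}
\ddb h^s=-s\,h^s\,(i\Theta_h-s\,iA_h).
\end{equation}
Positivity of $N^{1,0}$ along the leaves means that $i\Theta_h>0$ for some $\Cont^2$ metric $h$.

\begin{Def}\label{current}
Consider the space of continuous real leafwise $(1,1)$-forms with coefficients in $s$-densities. A \emph{harmonic current of weight $s$} is a non-zero linear functional $T$ on this space which is non-negative on semipositive forms and satisfies $T(\ddb u)=0$ for every $\Cont^2$ $s$-density $u$.
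\end{Def}

\subsection{The principal eigenvalue}

\begin{Def}
Let $\Lambda(s)$ be the infimum of those $\lambda\in\R$ for which some positive $\Cont^2$ $s$-density $u$ satisfies $\ddb u\le\lambda u\omega$ on $M$.
\end{Def}

\begin{Lem}\label{convex}
The function $\Lambda$ is finite and convex on $\R$. Moreover $\Lambda(0)=0$, and $\Lambda(s)<0$ for small $s>0$.
\end{Lem}

\begin{proof}
Fix a metric $h$ with $i\Theta_h>0$. Taking $u=h^s$ in \eqref{power} gives $\Lambda(s)<\infty$, $\Lambda(0)\le0$, and $\Lambda(s)<0$ for small $s>0$. For any positive $u$, we have $u^{-1}\ddb u\ge h^{-s}\ddb h^s$ at a minimum point of the function $u/h^s$. This gives $\Lambda(s)>-\infty$ and $\Lambda(0)\ge0$. Finally,
\[
u^{-1}\ddb u=\ddb\log u+i\bd_b\log u\wedge\dbar_b\log u
\]
is convex in $\log u$, so taking weighted geometric means of densities shows that $\Lambda$ is convex.
\end{proof}

We say that a continuous positive $s$-density $u$ satisfies $\ddb u\le\lambda u\omega$ \emph{weakly} if the following holds. Whenever a $\Cont^2$ function $\varphi$ on a plaque touches $u$ from below at a point $p$, we have $i\bd\dbar\varphi\le\lambda u\omega$ at $p$. The next lemma is a version of Richberg's regularization \cite{Ri}.

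\begin{Lem}\label{richberg}
If a continuous positive $s$-density $u$ satisfies $\ddb u\le\lambda u\omega$ weakly, then $\Lambda(s)\le\lambda$.
\end{Lem}

\begin{proof}
Let $\lambda'>\lambda$. Choose finitely many charts $U_j$ and open sets $U_j'\Subset U_j''\Subset U_j$ such that the $U_j'$ cover $M$. We take $U_j$ so small that some hermitian quadratic polynomial $q_j(z)$ satisfies $\lambda u\omega<i\bd\dbar q_j<\lambda'u\omega$ on $U_j$. On each plaque, every $\Cont^2$ function touching $q_j-u$ from above has semipositive Levi form at the point of contact. By the standard characterization, $q_j-u$ is plurisubharmonic on plaques. Convolution in $(z,t)$ therefore gives smooth uniform approximations $\tilde u_j$ of $u$ near $\ol{U_j''}$ with $\ddb\tilde u_j\le i\bd\dbar q_j$.

Take $\chi_j$ smooth in the chart, equal to $-1$ on $U_j'$ and to $1$ near $\bd U_j''$. Put $u_j=\tilde u_j+\varepsilon\chi_j$, where $\varepsilon>0$ is small and $|\tilde u_j-u|<\varepsilon/2$. Then $u_j>0$ and $\ddb u_j<\lambda'u_j\omega$ on $\ol{U_j''}$. For all $c$ in a small interval around $1$, we have $cu_j<u$ on $U_j'$ and $cu_j>u$ near $\bd U_j''$. Let $\vartheta$ be a smooth probability density supported in that interval, and define an $s$-density by
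\[
v(p)=\int\min\{c_ju_j(p)\mid p\in U_j''\}\prod_j\vartheta(c_j)\,dc_j .
\]
The minimum is everywhere less than $u$, so the index $j$ plays no role near $\bd U_j''$. Thus locally $v=\Phi(u_{j_1},\dots,u_{j_l})$, where $\Phi$ is positive, smooth, concave, non-decreasing in each variable and homogeneous of degree one. So $v$ is $\Cont^2$, and by Euler's identity
\[
\ddb v\le\sum_k(\bd_k\Phi)\,\ddb u_{j_k}\le\lambda'v\omega. \qedhere
\]
\end{proof}

\section{The index and weighted harmonic currents}\label{Sweight}

\subsection{The local computation}
The next proposition is essentially the formula of \cite{A1}. Adachi and Yum \cite{AY} pointed out a gap in its original proof and repaired it for smooth boundaries. We include a proof in the regularity that we need.

\begin{Prop}\label{local}
Let $\eta\in(0,1)$, $s=\eta/(1-\eta)$, and let $\delta$ be a boundary distance function.
\begin{enumerate}
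\item If $\delta$ is $\Cont^3$ and $\ddb h_\delta^s<0$ on $M$, then $-\delta^\eta$ is strictly plurisubharmonic in $\Omega$ near $M$.
\item If $-\delta^\eta$ is plurisubharmonic in $\Omega$ near $M$, then $\ddb h_\delta^s\le0$ weakly.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $p\in M$. In holomorphic coordinates $(z,w)$ centered at $p$, parametrize $M$ by $(z,t)\mapsto(z,\zeta(z,t))$ with $\zeta$ holomorphic in $z$ and $\zeta(0,0)=0$. Replace $w$ by $(w-\zeta(z,0))/\zeta_t(z,0)$, as for the distinguished parametrizations of \cite{A1}. With $w=x+iy$ and $h(z)=h_\delta(z,0)$, we then have
\begin{equation}\label{jet}
\delta(z,0)=0,\qquad\delta_x(z,0)=0,\qquad\delta_y(z,0)=h(z).
\end{equation}

(1) Put $Y_j=\bd_{z_j}-(\delta_{z_j}/\delta_w)\bd_w$ for $j<n$, and $Y_n=\delta_w^{-1}\bd_w$. In the frame $(Y_1,\dots,Y_{n-1},\delta Y_n)$, the Levi form of $-\delta^\eta$ divided by $\eta\delta^\eta$ has the entries
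\[
a_{j\ol k}=-\frac{\bd\dbar\delta(Y_j,\ol Y_k)}{\delta},\quad
a_{j\ol n}=-\bd\dbar\delta(Y_j,\ol Y_n),\quad
a_{n\ol n}=1-\eta-\delta\,\bd\dbar\delta(Y_n,\ol Y_n),
\]
where $j,k<n$. The numerator of $a_{j\ol k}$ is $\Cont^1$ and vanishes on $M$ by Levi-flatness. So all entries are continuous on a neighborhood of $p$ in $\ol\Omega$.

We evaluate them at $p$ along $(0,iy)$, $y\searrow0$. By \eqref{jet},
\[
\frac{\delta}{y}\to h,\quad\frac{\delta_{z_j}}{y}\to h_{z_j},\quad
\frac{\delta_{z_j\ol z_k}}{y}\to h_{z_j\ol z_k},\quad
\delta_w\to-\frac{ih}2,\quad\delta_{z_j\ol w}\to\frac{ih_{z_j}}2 .
\]
Hence at $p$
\begin{equation}\label{matrix}
a_{j\ol k}=-\frac{h_{z_j\ol z_k}}h+2\frac{h_{z_j}h_{\ol z_k}}{h^2},\qquad
a_{j\ol n}=-\frac{h_{z_j}}h,\qquad a_{n\ol n}=1-\eta .
\end{equation}
The Schur complement of the last entry is $\Theta_h+A_h-A_h/(1-\eta)=\Theta_h-sA_h$, which is positive by \eqref{power}. So the matrix is positive definite at $p$, and by continuity on a neighborhood of $p$ in $\ol\Omega$.

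(2) By \eqref{jet}, $\delta(z,\varepsilon w)/\varepsilon\to h(z)y$ as $\varepsilon\searrow0$, locally uniformly for small $z$ and $y>0$. Thus $-(h(z)y)^\eta$ is plurisubharmonic. Let $\varphi$ touch $h^s$ from below at $0$, and put $\tilde h=\varphi^{1/s}$ near $0$. Then $-(\tilde h(z)y)^\eta$ touches $-(h(z)y)^\eta$ from above at $(0,i)$, so its Levi form is semipositive there. For the function $\tilde h(z)y$ in place of $\delta$, the formulas \eqref{matrix}, with $\tilde h$ in place of $h$, hold exactly for all $y>0$. Therefore $i\Theta_{\tilde h}-s\,iA_{\tilde h}\ge0$ at $0$, that is, $i\bd\dbar\varphi(0)\le0$.
\end{proof}

\subsection{Expression of the index}

\begin{proof}[Proof of Theorem \ref{weight}]
Put $\alpha=\sup\{s>0\mid\Lambda(s)<0\}$. By Lemma \ref{convex}, $\alpha>0$ and $\Lambda<0$ on $(0,\alpha)$.

Let $0<s<\alpha$, and take a positive $s$-density $u$ with $\ddb u<0$. Let $\delta_0$ be a $\Cont^3$ boundary distance function. Approximate $\log(u^{1/s}/h_{\delta_0})$ in $\Cont^2(M)$ by the restriction of a smooth function $f$ on $X$. Then $\delta=e^f\delta_0$ satisfies $\ddb h_\delta^s<0$, and Proposition \ref{local}(1) gives $\eta(\Omega)\ge s/(1+s)$.

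The exponent of such a $\delta$ is at most $1/n$ (\cite{AB,FS}; see also \cite[\S4]{A2}), so $\alpha$ is finite. By convexity,
\begin{equation}\label{slope}
\Lambda(\alpha)=0,\qquad\Lambda(s)\ge c_0(s-\alpha)\quad(s\ge\alpha),
\qquad c_0:=-\frac{2\Lambda(\alpha/2)}{\alpha}>0 .
\end{equation}
If $-\delta^\eta$ is plurisubharmonic near $M$, then $\Lambda(\eta/(1-\eta))\le0$ by Proposition \ref{local}(2) and Lemma \ref{richberg}. Hence $\eta/(1-\eta)\le\alpha$. This proves $\eta(\Omega)=\alpha/(1+\alpha)$.

A harmonic current is strictly positive on positive definite forms. So none has weight $s\in(0,\alpha)$, and it remains to find one of weight $\alpha$.

We claim that no $\Cont^2$ $\alpha$-density $u$, of whatever sign, satisfies $\ddb u<0$. Otherwise $\ddb u<\lambda u\omega$ for some small $\lambda>0$. Since $\Lambda(\alpha)=0$, the density $u$ is not everywhere positive, and there is a positive $\alpha$-density $v$ with $\ddb v\le\lambda v\omega$. Choose $c\ge0$ such that $u+cv$ is non-negative and has a zero. At that zero,
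\[
0\le\ddb(u+cv)<\lambda(u+cv)\omega=0,
\]
a contradiction. Thus the linear space of all forms $\ddb u$ misses the open convex cone of positive definite forms. The Hahn--Banach theorem gives a non-zero functional that vanishes on the space and is non-negative on the closure of the cone. It is a harmonic current of weight $\alpha$.
\end{proof}

\section{The Frostman exponent of harmonic measures}\label{Sfrostman}

From now on $n=2$, and $\Delta$ is defined by $\ddb u=(\Delta u)\omega$. We fix a $\Cont^2$ metric $h_0$ of $N^{1,0}$ and take $m=\omega\wedge h_0\,dt$. In this section $\nabla$ denotes differentiation along the leaves, and constants may depend on $\lambda$ and $\mu_\lambda$.

\subsection{Local structure of the measures}
The measures $\mu_\lambda$ exist. Indeed, for $\lambda>0$, the inequality $\lambda f-\Delta f\ge0$ implies $f\ge0$. So $\lambda f-\Delta f\mapsto\lambda\int f\,dm$ is a well-defined positive functional on a subspace of $\Cont^0(M)$ containing the constants. It extends to a positive measure of mass $m(M)$. Weak limits as $\lambda\searrow0$ are harmonic measures.

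Fix $\lambda\ge0$ and $\mu=\mu_\lambda$. For $\lambda=0$ the following description is due to Garnett \cite{G}.

\begin{Lem}\label{structure}
Let $D\times I$ be a foliated chart, relatively compact in a larger one. There $\mu=H(z,t)\,\omega\otimes d\sigma(t)$, where $\sigma$ is a finite measure on $I$ with $dt=k(t)\,d\sigma$, and for $\sigma$-almost every $t$ the function $H(\cdot,t)\ge0$ is $\Cont^2$ and satisfies
\begin{gather}
\Delta H=\lambda(H-kh_0),\label{pde}\\
\sup_{D'}\,(H+|\nabla H|+|\nabla^2H|)\le C\inf_{D'}H\qquad(D'\Subset D),\label{harnack}
\end{gather}
with $C$ independent of $t$. No plaque has positive mass. If $\lambda>0$, or if all leaves are dense, then $\mu$ has full support.
\end{Lem}

\begin{proof}
Let $\sigma$ be the sum of $dt$ and the projection of $\mu$ to $I$, and disintegrate $\mu$ over $\sigma$. Testing \eqref{resolvent} on products $f_1(z)f_2(t)$, with $f_1$ in a countable dense family, gives \eqref{pde} in the sense of distributions for almost every $t$. Elliptic regularity makes $H(\cdot,t)$ a $\Cont^2$ function.

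Take a disc $D''$ with $D'\Subset D''\Subset D$. Let $P$ solve $(\lambda-\Delta)P=\lambda h_0$ on $D''\times\{t\}$ with zero boundary values. If $\lambda=0$, then $P=0$. If $\lambda>0$, then on $D'$ the function $P$ is bounded in $\Cont^2$ and bounded below by a positive constant, uniformly in $t$. The function $H-kP$ solves the homogeneous equation and is non-negative by the maximum principle. Harnack's inequality and interior estimates for it give \eqref{harnack}. For $\lambda>0$, the inequality $H\ge kP$ gives full support. For $\lambda=0$, the support is saturated by \eqref{harnack}, so it is $M$ if all leaves are dense.

By uniqueness of disintegration, the measure $H\,d\sigma$ on a transversal does not depend on the chart. Its atoms define a function $b(z,t)=H(z,t)\sigma(\{t\})$ on $M$. As $k=0$ at the atoms of $\sigma$, we have $\Delta b=\lambda b\ge0$ on every leaf. By \eqref{harnack} and the finiteness of $\mu$, for each $\varepsilon>0$ only finitely many plaques meet $\{b\ge\varepsilon\}\cap(D'\times I)$. In particular $b$ is upper semicontinuous.

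If $b\not\equiv0$, then $b$ attains a positive maximum and is constant on the leaf through a maximum point. This leaf meets each chart in finitely many plaques, so it is compact. But $\Theta_h=-d(\dbar_b\log h)$ is exact on every leaf, so a compact leaf contradicts the positivity of $N^{1,0}$. Hence $b\equiv0$.
\end{proof}

\subsection{The space of short transversals}
Take a $\Cont^2$ vector field $\xi$ on $M$ with $h_0\,dt(\xi)=1$. For small $r_0>0$, put $W=M\times(0,r_0]$. We regard $(p,r)\in W$ as the arc of the orbit of $\xi$ that starts at $p$ and has duration $r$. All estimates below are made in finitely many charts, each arc lying in a fixed compact part of one of them.

In a chart, the arc starting at $(z,t)$ is a graph $\tau\mapsto(Z(z,t,\tau),\tau)$ over an interval $[t,t']$. We use $(z,t,t')$ as coordinates on $W$, and call the sets where $t$ and $t'$ are constant the \emph{plaques} of $W$. They project locally diffeomorphically to the plaques of $M$, so $\nabla$ and $\Delta$ act on functions on $W$.

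The function $Z$ solves an ordinary differential equation in $\tau$ with $\Cont^2$ coefficients, and $Z(z,t,t)=z$. Hence
\begin{equation}\label{flow}
\|Z(\cdot,t,\tau)-\mathrm{id}\|_{\Cont^2}\le C|\tau-t|.
\end{equation}
It follows that
\begin{equation}\label{kappa}
r=\int_t^{t'}h_0(Z(z,t,\tau),\tau)\,d\tau=(t'-t)\,h_0(z,t)\,e^{\kappa},
\end{equation}
where $\kappa$, $\nabla\kappa$ and $\nabla^2\kappa$ tend to $0$ uniformly as $r\to0$.

The transverse mass of the arc is
\[
F_\mu=\int_t^{t'}H(Z(z,t,\tau),\tau)\,d\sigma(\tau).
\]
Since plaques have no mass, $F_\mu$ is continuous on $M\times[0,r_0]$ and vanishes for $r=0$. By \eqref{harnack}, it is positive on $W$ when $\mu$ has full support, and
\begin{equation}\label{dF}
d(\mu)=\sup\{s\mid F_\mu/r^s\text{ is bounded on }W\}.
\end{equation}
By \eqref{harnack}, \eqref{flow} and the Lipschitz continuity of $\omega$, the Laplacian of the integrand in $z$ equals $(\Delta H)(Z,\tau)+O(r)H(Z,\tau)$. Together with \eqref{pde} and \eqref{kappa}, this gives
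\begin{equation}\label{almost}
|\nabla F_\mu|\le CF_\mu,\qquad\Delta F_\mu=\lambda(F_\mu-r)+O(r)F_\mu .
\end{equation}

\subsection{Comparison of the exponents}

\begin{Prop}\label{lower}
For every $\lambda\ge0$ we have $d(\mu_\lambda)\ge\alpha$.
\end{Prop}

\begin{proof}
Let $0<s<\alpha$. Then $s<1$, because $\eta(\Omega)\le1/2$. Take a positive $s$-density $u$ with $\Delta u<0$, and consider the function
\[
\hat u=(u/h_0^s)\,r^s=(t'-t)^s\,u\,e^{s\kappa}
\]
on $W$. After decreasing $r_0$, we have $\Delta\hat u\le-cr^s$ for some $c>0$. By \eqref{almost}, $\Delta F_\mu\ge-Cr$. So for a large constant $B$, the function $F_\mu-B\hat u$ is strictly subharmonic on plaques and non-positive for $r=r_0$. It is continuous on $M\times[0,r_0]$, vanishes for $r=0$, and has no maximum with $0<r<r_0$. Hence $F_\mu\le B\hat u$, and $d(\mu)\ge s$ by \eqref{dF}.
\end{proof}

The converse is the main point.

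\begin{Prop}\label{key}
Let $\lambda\ge0$ and $\beta>0$. Suppose that a positive continuous function $F$ on $W$ is $\Cont^2$ on plaques and satisfies
\[
|\nabla F|\le CF,\qquad\Delta F\le(\lambda+Cr)F,\qquad F\le Cr^\beta .
\]
Then $\Lambda(\beta)\le\lambda$.
\end{Prop}

\begin{proof}
Fix $0<s<\beta$ and $\varepsilon>0$. For any constant $a>0$, the function $F+a$ satisfies the first two inequalities with the same $C$. In a chart, put
\[
g=h_0^s\,\frac{F+a}{r^s}=(t'-t)^{-s}(F+a)\,e^{-s\kappa}.
\]
Since $\nabla\kappa$ and $\nabla^2\kappa$ tend to zero, there is $r_1\in(0,r_0]$, \emph{independent of $a$}, such that
\begin{equation}\label{barrier}
\Delta g\le(\lambda+\varepsilon)g\qquad\text{for }r<r_1 .
\end{equation}

Let $b=\min_{p\in M}F(p,r_1)/r_1^s>0$. As $s<\beta$, we can choose $r_2<r_1$ with $F(\cdot,r_2)/r_2^s<b/2$ on $M$. Then choose $a$ with $a/r_2^s<b/2$. Define
\[
f(p)=\inf_{0<r\le r_1}\frac{F(p,r)+a}{r^s},\qquad u=f\,h_0^s .
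\]
The quotient is less than $b$ for $r=r_2$. It is greater than $b$ for $r=r_1$ and for $r\le(a/b)^{1/s}$. So the infimum may be taken over a fixed compact interval, $f$ is continuous and positive, and the infimum is attained at some $r<r_1$.

Let $p\in M$, and let $r$ be a minimizer for $p$. The plaque of $W$ through $(p,r)$ projects onto a neighborhood of $p$ in its leaf. Regarding $g$ as a function on this neighborhood, we have $u\le g$ near $p$, with equality at $p$. If $\varphi$ touches $u$ from below at $p$, then it also touches $g$ from below. By \eqref{barrier},
\[
\Delta\varphi(p)\le\Delta g(p)\le(\lambda+\varepsilon)u(p).
\]
Lemma \ref{richberg} gives $\Lambda(s)\le\lambda+\varepsilon$. Now let $\varepsilon\to0$ and $s\to\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frostman}]
The lower bounds are Proposition \ref{lower}. Suppose that $\mu=\mu_\lambda$ has full support. By \eqref{dF} and \eqref{almost}, Proposition \ref{key} applies to $F_\mu$ for every $\beta\in(0,d(\mu))$. So $\Lambda(d(\mu))\le\lambda$, and \eqref{slope} gives $d(\mu)\le\alpha+\lambda/c_0$. By Lemma \ref{structure}, this proves (1), and it proves (2) when all leaves are dense.

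It remains to treat a flat disc bundle over a compact Riemann surface $\Sigma$. Here $F_\mu$ may vanish, and we replace it by another function. A change of $\omega$ multiplies harmonic measures by a positive continuous function and does not affect $d(\mu)$. So we may assume that $\omega$ comes from $\Sigma$. We take $\xi$ tangent to the fibers.

A harmonic measure then lifts to $\omega\otimes\nu_z$ on $\widetilde\Sigma\times\bd\D$, where $\nu_z$ is an equivariant family of measures on $\bd\D$, harmonic in $z$. The total mass of $\nu_z$ is harmonic on $\Sigma$, so we may assume that it is $1$. By Lemma \ref{structure}, $\nu_z$ has no atoms. A point of $W$ is represented by $(z,\theta_1,\theta_2)$, where $\theta_1\ne\theta_2$ in $\bd\D$ are the ends of the arc. They are constant on plaques. Put
\[
E(\theta)=\exp\Big(i\log\Big|\frac{\theta-\theta_1}{\theta-\theta_2}\Big|\Big),
\qquad V=\int E\,d\nu_z,
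\]
and
\[
F=1-|V|^2=\frac12\iint|E(\theta)-E(\theta')|^2\,d\nu_z(\theta)\,d\nu_z(\theta').
\]
Applying one M\"obius transformation to $\theta,\theta_1,\theta_2$ multiplies $E$ by a unimodular number independent of $\theta$. So $F$ is well defined on $W$. It is continuous by dominated convergence. It is positive, because the level sets of $E$ are countable and $\nu_z$ has no atoms. Since $V$ is harmonic in $z$, we have $\Delta F\le0$. The double integral and \eqref{harnack} give $|\nabla F|\le CF$.

Finally, let $0<\beta<d(\mu)\le1$, and let $z$ range over a compact fundamental set. Then $r$ is comparable to $|\theta_1-\theta_2|$, and $|E(\theta)-1|\le C\min\{1,r/|\theta-\theta_1|\}$. Hence
\[
F\le2\int|E-1|\,d\nu_z\le C\sum_{j\ge0}2^{-j}(2^jr)^\beta\le C'r^\beta .
\]
Proposition \ref{key} gives $\Lambda(\beta)\le0$, so $\beta\le\alpha$. Thus $d(\mu)\le\alpha$.
\end{proof}

\section{Flat disc bundles}\label{Sbundle}

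A smooth foliation of a compact $3$-manifold by Riemann surfaces with no transverse invariant measure has normal bundle positive along the leaves. This is due to Deroin and Kleptsyn \cite{DK}; see Canales Gonz\'alez \cite[\S3]{C}. So Theorem \ref{frostman} applies to $\Omega_\rho$ whenever $\rho$ is non-elementary, that is, preserves no probability measure on $\bd\D$.

\subsection{Discrete faithful holonomy}
Let $\ell$ denote hyperbolic translation length. Thurston \cite{T} proved that
\[
L=\sup_{\gamma\ne1}\frac{\ell(\rho(\gamma))}{\ell(\gamma)},
\]
that $L\ge1$ with equality only for an isometry, and that $L$ takes every value in $[1,\infty)$ along a stretch ray from $\Sigma$. The relation between length ratios and H\"older exponents of boundary maps is also known (see \cite{N,Ts}), and we recall its short proof.

\begin{proof}[Proof of Corollary \ref{thurston}]
Let $\psi:\bd\D\to\bd\D$ be the $\rho$-equivariant homeomorphism. The images $\nu_z$ under $\psi$ of the Poisson measures of the points $z\in\D$ define a harmonic measure $\mu$. Thus $d(\mu)$ is the supremum of the H\"older exponents of $\psi^{-1}$.

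Let $\gamma\ne1$, and let $I$ be a small arc around its attracting fixed point. As $j\to\infty$, the lengths of $\gamma^jI$ and $\psi(\gamma^jI)=\rho(\gamma)^j\psi(I)$ are comparable to $e^{-j\ell(\gamma)}$ and $e^{-j\ell(\rho(\gamma))}$. So $d(\mu)\le\ell(\gamma)/\ell(\rho(\gamma))$ for all $\gamma\neq 1$, whence $d(\mu)\le1/L$.

For $L'>L$ there is an equivariant $L'$-Lipschitz homeomorphism of $\D$. It is a quasi-isometry with boundary map $\psi$. Write $[\theta,\theta']$ for the geodesic with ends $\theta$ and $\theta'$. By the Morse lemma,
\[
\dist(0,[\psi(\theta),\psi(\theta')])\le L'\dist(0,[\theta,\theta'])+C .
\]
Since $|\theta-\theta'|$ is comparable to $\exp(-\dist(0,[\theta,\theta']))$, the map $\psi^{-1}$ is $1/L'$-H\"older. Hence $d(\mu)=1/L$, and Theorem \ref{frostman} applies.
\end{proof}

\subsection{An extremal bundle of Euler number zero}
Let $\pi$ be the unitary representation of $\Aut(\D)$ on the space $L^2(\bd\D)$ of half-densities. We use the following restricted spectral gap. It is a special case of \cite[Corollary C]{BIS}, which extends work of Bourgain and Yehudayoff \cite{BY}.

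\begin{Thm}[Boutonnet, Ioana and Salehi Golsefidy]\label{gap}
For every neighborhood $U$ of the identity in $\Aut(\D)$, there are a finite set $S\subset U$ and a finite-dimensional subspace $\mathcal V\subset L^2(\bd\D)$ such that the operator $P=\frac1{2|S|}\sum_{g\in S}(\pi(g)+\pi(g)^{-1})$ satisfies $\|Pf\|\le\frac12\|f\|$ for all $f\perp\mathcal V$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{trivial}]
We construct a bundle whose harmonic measure has bounded density. In this proof $\theta$ is the angle on $\bd\D$, and $\|\cdot\|_{-2}$ is the Sobolev norm of order $-2$.

\emph{Step 1: the generators.} Let $\varepsilon>0$ be a small absolute constant, fixed in Step 4. Elements of the Lie algebra of $\Aut(\D)$ are vector fields $a(\theta)\bd_\theta$, where $a$ is a real trigonometric polynomial of degree at most one. Let $U$ consist of the exponentials of those with $\sup|a|<\varepsilon$, and take $S$ and $\mathcal V$ from Theorem \ref{gap}.

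Since $\mathcal V$ has finite dimension, the projection of $f$ to $\mathcal V$ has norm at most $\frac18\|f\|+C\|f\|_{-2}$. Hence $\langle Pf,f\rangle\le\frac34\|f\|^2+2C^2\|f\|_{-2}^2$. Also
\[
\frac1{|S|}\sum_{g\in S}\|\pi(g)f-f\|^2=2\|f\|^2-2\langle Pf,f\rangle .
\]
Add to $S$ two hyperbolic elements of $U$ with no common fixed point. We obtain $N\le3|S|$ elements $g_j=\exp(a_j\bd_\theta)$, which generate a non-elementary group and satisfy
\begin{equation}\label{poincare}
\|f\|^2\le\frac6N\sum_{j=1}^N\|\pi(g_j)f-f\|^2+8C^2\|f\|_{-2}^2 .
\end{equation}

\emph{Step 2: the bundle.} Let $\Sigma_0$ be a sphere with $2N$ holes. Give it a metric that is a flat cylinder of circumference $1$ near each boundary circle. By the Poincar\'e and trace inequalities, there is $R\ge\max\{1,\operatorname{area}\Sigma_0\}$ such that
\begin{equation}\label{trace}
\int_{\Sigma_0}\|v-\bar v\|^2+\int_{\bd\Sigma_0}\|v-\bar v\|^2\le R\int_{\Sigma_0}\|dv\|^2
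\end{equation}
for every $\Cont^1$ map $v$ from $\Sigma_0$ to a Hilbert space, where $\bar v$ is its mean. Attach $N$ flat cylinders $[0,R]\times\R/\Z$, with coordinates $(x,y)$, to get a closed oriented surface $\Sigma$. The metric makes $\Sigma$ a Riemann surface.

Take a smooth function $\chi$ on $[0,R]$, equal to $0$ near $0$ and to $1$ near $R$, with $|\chi'|\le2/R$. Define a flat connection on $\Sigma\times\bd\D$ as follows. Over $\Sigma_0$ it is trivial. Over the $j$-th cylinder, its horizontal sections are $\exp(\chi(x)a_j\bd_\theta)(\theta_0)$ with $\theta_0$ constant. The holonomy $\rho$ is non-elementary, since its image is generated by the $g_j$. Its Euler number is zero, since the bundle is topologically trivial.

On $s$-densities the connection is $\nabla^s=d$ over $\Sigma_0$, and
\[
\nabla^s=d+\chi'(x)\,(a_j\bd_\theta+sa_j')\,dx
\]
over the $j$-th cylinder. The connection $\nabla^{1/2}$ is unitary, and its transport across that cylinder is $\pi(g_j)$.

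\emph{Step 3: a coercive estimate.} Let $v\in\Cont^1(\Sigma\times\bd\D)$, regarded as a map $\Sigma\to L^2(\bd\D)$. Let $\bar v$ be its mean over $\Sigma_0$. Put
\[
\mathcal N=\int_\Sigma\|v\|^2,\qquad\mathcal E=\int_\Sigma\|\nabla^{1/2}v\|^2 .
\]
On a cylinder, the squared distance from $v(x,y)$ to the parallel transport of $v(0,y)$ is at most $R\int_0^R\|\nabla^{1/2}v(x',y)\|^2dx'$. Integrating and using \eqref{trace}, we get
\[
\sum_j\|\pi(g_j)\bar v-\bar v\|^2\le6R\,\mathcal E,\qquad
\mathcal N\le4NR\|\bar v\|^2+7R^2\mathcal E .
\]
With \eqref{poincare} for $f=\bar v$, this yields
\begin{equation}\label{coercive}
\mathcal N\le151R^2\mathcal E+C'\|\bar v\|_{-2}^2 ,
\end{equation}
where $C'$ does not depend on $v$. Note that the factor $151$ does not depend on $N$ or $\varepsilon$.

\emph{Step 4: regularity.} Let $\nu=(\nu_z)_{z\in\Sigma}$ be the family of probability measures of a harmonic measure $\mu$. In flat trivializations it is harmonic in $z$, hence smooth with values in measures. So in the trivialization $\Sigma\times\bd\D$, its $k$-th Fourier coefficient is smooth in $z$, with derivatives of order $l$ of size $O((1+|k|)^l)$.

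For $0<\tau\le1$, let $Q$ be the Fourier multiplier with symbol
\[
q(k)=(1+k^2)^{1/2}(1+\tau^2k^2)^{-3},
\]
and put $v=Q\nu$. Then $v$ is $\Cont^1$, and $\|\bar v\|_{-2}$ is bounded independently of $\tau$. We have $|(\log q)'(k)|\le6|k|/(1+k^2)$, so $q(k\pm1)/q(k)=1+O((1+|k|)^{-1})$ uniformly in $\tau$. Since $a_j$ has degree at most one, it follows that
\[
Q\nabla^1Q^{-1}=\nabla^{1/2}+B_1,\qquad Q^{-1}\nabla^0Q=\nabla^{1/2}+B_2 ,
\]
where $B_1$ and $B_2$ act fiberwise with $L^2$ operator norm at most $C_0\varepsilon/R$, for an absolute constant $C_0$.

The pairing between $1$-densities and functions on the fibers is flat. Pair the equation of harmonicity of $\nu$ with the function $Qv$ and integrate by parts on $\Sigma$; the bounds on the Fourier coefficients justify this. We obtain
\[
0=\int_\Sigma\langle\nabla^1\nu,\nabla^0Qv\rangle
=\int_\Sigma\big\langle(\nabla^{1/2}+B_1)v,(\nabla^{1/2}+B_2)v\big\rangle .
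\]
With $Y=(C_0\varepsilon/R)\mathcal N^{1/2}$, this gives $\mathcal E\le2Y\mathcal E^{1/2}+Y^2$, so $\mathcal E\le9Y^2$. We fix $\varepsilon$ so that $151\cdot9\,C_0^2\varepsilon^2\le1/2$. Then \eqref{coercive} bounds $\mathcal N$ independently of $\tau$.

Let $\tau\to0$. By monotone convergence, $\nu_z$ lies in the Sobolev space $H^1(\bd\D)\subset L^\infty(\bd\D)$ for almost every $z$. By Harnack's inequality, $\mu$ has bounded density. So $d(\mu)=1$, and Theorem \ref{frostman} gives $\eta(\Omega_\rho)=1/2$.
\end{proof}

\subsection{A non-minimal example}
The function $\Lambda$, its positive zero $\alpha$, and $d(\mu)$ make sense on any compact smooth Levi-flat $3$-manifold with positive normal bundle, embedded or not. The following example shows that no argument using only this intrinsic structure can remove the extra hypothesis for equality in Theorem \ref{frostman}(2).

\begin{Ex}
Let $g_1,g_2\in\Aut(\D)$ freely generate a Schottky group with limit set $K$, such that $g_1$ preserves a component $I$ of $\bd\D\setminus K$. Given $b>1$, modify $g_1$ on a compact subset of $I$, so that it remains a smooth diffeomorphism and has a fixed point $\theta_0\in I$ with derivative $b$. Let $\Gamma$ act on $\bd\D$ through a surjection onto the free group on $g_1,g_2$, and let $M=(\D\times\bd\D)/\Gamma$.

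An invariant measure on $\bd\D$ would be carried by the fixed points of $g_2$, which $g_1$ moves off themselves. So there is none, and the normal bundle is positive. Iterating $g_2$ shows that $K$ is the only minimal set. By \cite[Theorem 1.1]{DK}, the harmonic probability measure $\mu$ is unique and is carried by the suspension of $K$. It is therefore the same as before the modification, and $d(\mu)$ is a positive number independent of $b$.

Let $0<s<\alpha$, and let $u$ be a positive leafwise superharmonic $s$-density. Then $v(z)=u(z,\theta_0)$ is positive and superharmonic on $\D$, so $v(z)\ge c\,e^{-\dist(0,z)}$ for some $c>0$. If $\gamma\in\Gamma$ maps to $g_1$, then $v(\gamma^j0)=b^{-sj}v(0)$. Hence $\alpha\le\ell(\gamma)/\log b$, and $\alpha<d(\mu)$ for large $b$.
\end{Ex}

\end{document}
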